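\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\FOP}{\operatorname{FOP}}
\newcommand{\NFOP}{\operatorname{NFOP}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\seq}{\subseteq}
\newcommand{\miff}{\quad\Leftrightarrow\quad}

\begin{document}

\title[Indiscernible collapse for the functional order property]{A short proof of indiscernible collapse for the functional order property}
\author{Claude}
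\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 05D10}

\begin{abstract}
Abd Aldaim, Conant, and Terry characterized $\NFOP_k$, a $(k+1)$-ary analogue of stability, by the collapse of indiscernibles indexed by a Fra\"iss\'e limit $\cH_k$. We give a short proof of their theorem for all $k\geq 1$, using only compactness and the dual Ramsey theorem of Graham and Rothschild. The main observation is that the generic order on $k$-tuples in $\cH_k$ can be coded by comparing the least elements of $k$-fold intersections of sets. The same coding gives a quick proof that the age of $\cH_k$ is a Ramsey class.
\end{abstract}

\maketitle

\section{Introduction}

Many dividing lines in model theory can be recognized by how much of an index structure an indiscernible is able to remember. The prototype is Shelah's theorem that a theory is stable exactly when its indiscernible sequences are indiscernible sets \cite{Sh}. Scow \cite{Scow} found an analogue for NIP, with the random ordered graph as index structure, and Chernikov, Palac\'in, and Takeuchi \cite{CPT} extended it to $k$-dependence. General results of this kind, which take the Ramsey property of the index structure as a hypothesis, appear in \cite{GH,MPT}.

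This paper concerns the following higher arity form of the order property. It originates in work of Terry and Wolf \cite{TW1,TW2} on arithmetic and hypergraph regularity, and we use the formulation from \cite{ACT}.

\begin{definition}\label{def:FOP}
Let $T$ be a complete theory with monster model $\M$. A formula $\varphi(x_1,\ldots,x_{k+1})$ \textbf{has $\FOP_k$} if one can find tuples $a_f\in\M^{x_1}$, for $f\colon\omega^{k-1}\to\omega$, and $b^t_i\in\M^{x_{t+1}}$, for $t\in[k]$ and $i<\omega$, with
\[
\M\models\varphi(a_f,b^1_{i_1},\ldots,b^k_{i_k})\miff i_k\leq f(i_1,\ldots,i_{k-1}).
\]
If there is no such formula, then $T$ is \textbf{$\NFOP_k$}.
\end{definition}

Abd Aldaim, Conant, and Terry \cite{ACT} identified an index structure $\cH_k$ for this dividing line. It consists of $k+1$ linearly ordered parts $P_1,\ldots,P_{k+1}$, together with a generic linear order on $(P_1\times\cdots\times P_k)\cup P_{k+1}$ extending the order of $P_{k+1}$. The sublanguage $\cL'_k$ forgets how $k$-tuples compare with points of $P_{k+1}$, while $\cL''_k$ retains only the ordered parts (see Section \ref{sec:prelim}). Their main result is the following (\cite[Theorem 1.3]{ACT}, in the full form proved in Section 4 there).

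\begin{theorem}[Abd Aldaim--Conant--Terry]\label{thm:main}
For every complete theory $T$ and every $k\geq 1$, these conditions are equivalent.
\begin{enumerate}[$(i)$]
\item $T$ is $\NFOP_k$.
\item All $\cH_k$-indiscernibles in $\M$ are $\cL'_k$-indiscernible.
\item All $\cH_k$-indiscernibles in $\M$ are $\cL''_k$-indiscernible.
\end{enumerate}
\end{theorem}

The proof in \cite{ACT}, which is the only one we know of, has two long parts. To produce indiscernibles, it establishes the Ramsey property for the age of $\cH_k$ and then applies Scow's theorem on the modeling property. The Ramsey property is reached through three auxiliary classes, by one application of a theorem of Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il \cite{EHN} and two applications of a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. To collapse indiscernibles, it distinguishes two kinds of transposition and develops a separate substitution construction for each. We give a short argument for both parts, and use no result from \cite{ACT}.

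In Section \ref{sec:I} we build the required indiscernible directly. Since the function $f$ in Definition \ref{def:FOP} is arbitrary, a formula with $\FOP_k$ can express the relation
\[
\min(X_1\cap\cdots\cap X_k)\leq\min X_{k+1}
\]
between subsets of a finite set. A rigid surjection is a map that respects the order of first occurrences, so the dual Ramsey theorem \cite{GR} is exactly suited to this relation. The idea of deducing structural Ramsey theorems from \cite{GR} goes back to Pr\"omel and Voigt (see \cite{Pr}), and was developed by Ma\v{s}ulovi\'c \cite{Ma1,Ma2}; see also Barto\v{s}ov\'a and Scow \cite{BS}. The closest precedent is the proof of \cite[Theorem 4.1]{Ma2}, on ordered hypergraphs. Our faces and the sets $X^p_v$ below are taken from that proof, where a hyperedge is detected by an intersection being nonempty. What we add is that the largest faces may be listed in the order supplied by the structure, and that this order can then be read off from the \emph{least elements} of the intersections.

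In Section \ref{sec:II} we prove the collapse. As in the stable case and in \cite{ACT}, we reduce to an adjacent transposition and then blow it up. Here a single height function handles both kinds of transposition and yields Definition \ref{def:FOP} directly. This completes the proof of Theorem \ref{thm:main}. The Ramsey property is never needed, but Section \ref{sec:ramsey} shows that it too follows from our coding.

\subsection*{Notation}
We write $[n]=\{1,\ldots,n\}$, and identify a natural number $N$ with the ordered set $\{0,\ldots,N-1\}$. For subsets of $N$, we put $\min\emptyset=N$. A function $\omega^0\to\omega$ is just a natural number. Variables may be finite tuples, and a structure shares its name with its universe. \textbf{An integer $k\geq1$ and a complete theory $T$ with monster model $\M$ are fixed from now on.}

\section{Preliminaries}\label{sec:prelim}

\subsection{The index structure}
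We begin with the definitions from \cite{ACT}. The three languages are
\[
\cL''_k=\{P_1,\ldots,P_{k+1},<\},\qquad \cL'_k=\cL''_k\cup\{<_k\},\qquad \cL_k=\cL'_k\cup\{R\},
\]
where each $P_i$ is unary, and $<$, $<_k$, $R$ have arities $2$, $2k$, $k+1$. Put $Q=P_1\times\cdots\times P_k$.

\begin{definition}
An $\cL_k$-structure is a model of $T_k$ if:
\begin{enumerate}[$(1)$]
\item it is linearly ordered by $<$ and partitioned into (possibly empty) intervals $P_1<\cdots<P_{k+1}$;
\item $<_k$ is a linear order with domain $Q$, and $R\seq Q\times P_{k+1}$;
\item $R(\bar x,z)$ holds whenever $\bar x\leq_k\bar y$, $R(\bar y,w)$, and $w\leq z$.
\end{enumerate}
The class of finite models of $T_k$ is denoted $\bH_k$.
\end{definition}

It will be convenient to treat tuples in $Q$ and points of $P_{k+1}$ alike.

\begin{definition}
Let $V$ be an $\cL''_k$-structure satisfying $(1)$. A \textbf{cell} of $V$ is a set of the form $\{v_1,\ldots,v_k\}$ with $(v_1,\ldots,v_k)\in Q$, or of the form $\{w\}$ with $w\in P_{k+1}$. We identify it with the corresponding element of $Q\cup P_{k+1}$. A linear order on the cells is \textbf{admissible} if it agrees with $<$ on $P_{k+1}$.
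\end{definition}

Given $<_k$ and $R$ as in $(2)$, let $<_*$ be the relation on cells that equals $<_k$ on $Q$ and $<$ on $P_{k+1}$, with $\bar x<_*w$ if $R(\bar x,w)$, and $w<_*\bar x$ if $\neg R(\bar x,w)$. A $3$-cycle of $<_*$ would have the form $\bar x<_*\bar y<_*w<_*\bar x$ or $\bar x<_*w<_*z<_*\bar x$, and $(3)$ excludes both. Conversely, transitivity of $<_*$ implies $(3)$. Thus \emph{expanding $V$ to a model of $T_k$ amounts to choosing an admissible order $<_*$}, and an $\cL_k$-embedding is an $\cL''_k$-embedding that preserves $<_*$.

\begin{remark}
From this description, $\bH_k$ is easily seen to be a Fra\"iss\'e class. Suppose $B_1,B_2\in\bH_k$ agree on their (possibly empty) intersection. Two linear orders that agree on the common part of their domains extend to a linear order of any set containing both domains. Apply this to $<$ on each of $P_1,\ldots,P_k$, and to $<_*$ on the cells, letting the latter determine $<$ on $P_{k+1}$. The result is an amalgam on $B_1\cup B_2$.
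\end{remark}

Let $\cH_k$ be the Fra\"iss\'e limit of $\bH_k$. All we use about it is that its finite substructures are, up to isomorphism, the members of $\bH_k$.

\subsection{Generalized indiscernibles}

\begin{definition}
Let $\cL_0\seq\cL_k$. A family $(c_g)_{g\in\cH_k}$ of finite tuples from $\M$ is \textbf{$\cL_0$-indiscernible} if $\tp(c_{g_1},\ldots,c_{g_n})$ depends only on the quantifier-free $\cL_0$-type of $(g_1,\ldots,g_n)$. An \textbf{$\cH_k$-indiscernible} is an $\cL_k$-indiscernible family.
\end{definition}

Equivalently, for each finite $\cL_0$-structure $A$, the type of $(c_{e(v)})_{v\in A}$ is the same for all $\cL_0$-embeddings $e\colon A\to\cH_k$.

\section{Collapsing indiscernibles, Part I: using $\FOP_k$}\label{sec:I}

In this section we turn a formula with $\FOP_k$ into an $\cH_k$-indiscernible that remembers $R$.

\subsection{Rigid surjections}
A surjection $p\colon K\to L$ between finite linear orders is \textbf{rigid} if $\ell\mapsto\min p^{-1}(\ell)$ is increasing. We write $\RS(K,L)$ for the set of such maps. A composition of rigid surjections is rigid. Our one combinatorial input is the dual Ramsey theorem; see \cite{Sol} for this formulation, and \cite{Pr} for a proof from the Hales--Jewett theorem.

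\begin{fact}[Graham--Rothschild \cite{GR}]\label{fact:GR}
Let $K,L$ be nonempty finite linear orders, and let $r\geq 1$. There is an $N$ such that, for every $r$-coloring $\chi$ of $\RS(N,L)$, some $p\in\RS(N,K)$ makes $\chi$ constant on $\{q\circ p:q\in\RS(K,L)\}$.
\end{fact}

\begin{remark}\label{rem:GR}
As usual, the same holds for finitely many orders $L_1,\ldots,L_m$ and colorings $\chi_j$ of $\RS(N,L_j)$, with one $p$ serving for all $j$. Indeed, let $N'$ work for $K$ and $L_1,\ldots,L_{m-1}$, and let $N$ work for $N'$ and $L_m$. Choose $p'\in\RS(N,N')$ for $\chi_m$, then choose $p''\in\RS(N',K)$ for the colorings $q\mapsto\chi_j(q\circ p')$ with $j<m$, and take $p=p''\circ p'$.
\end{remark}

\subsection{Coding the order on cells}

\begin{definition}
Let $A\in\bH_k$. A \textbf{face} of $A$ is either a cell or a subset of $P_1\cup\cdots\cup P_k$ with fewer than $k$ elements (the empty set included). Faces of the second kind are called \textbf{small}. We extend $<_*$ to the set $F(A)$ of faces by placing the small faces before all cells, and ordering them first by size and then lexicographically according to $<$. For $p\in\RS(N,F(A))$ and $v\in A$, put
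\[
X^p_v=\{n<N:v\in p(n)\}.
\]
\end{definition}

Every proper subset of a face is a small face. Hence, for faces $s$ and $t$,
\begin{equation}\label{eq:mono}
s\seq t\quad\Rightarrow\quad s\leq_*t.
\end{equation}

\begin{lemma}\label{lem:code}
Let $A,B\in\bH_k$.
\begin{enumerate}[$(a)$]
\item If $p\in\RS(N,F(A))$, then $s\mapsto\min\bigcap_{v\in s}X^p_v$ is strictly increasing on the nonempty faces of $A$.
\item If $e\colon A\to B$ is an embedding, then $e^*(t)=e^{-1}(t)$ defines a rigid surjection $e^*\colon F(B)\to F(A)$. For $p\in\RS(N,F(B))$ and $v\in A$, we have $X^{e^*\circ p}_v=X^p_{e(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$. The set $\bigcap_{v\in s}X^p_v$ is the union of the fibers $p^{-1}(t)$ over all faces $t\supseteq s$. By \eqref{eq:mono} and rigidity, its least element is $\min p^{-1}(s)$, which increases strictly with $s$.

Part $(b)$. A subset of a face is a face, so $e^*$ maps into $F(A)$. For $s\in F(A)$ we have $e^*(e(s))=s$, and any $t$ with $e^*(t)=s$ contains $e(s)$. By \eqref{eq:mono}, $e(s)$ is therefore the least preimage of $s$. The map $s\mapsto e(s)$ is increasing because $e$ is an embedding, so $e^*$ is a rigid surjection. Finally, $v\in e^*(p(n))$ if and only if $e(v)\in p(n)$.
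\end{proof}

\subsection{An indiscernible witness to $\FOP_k$}

\begin{proposition}\label{prop:witness}
If $\varphi(x_1,\ldots,x_{k+1})$ has $\FOP_k$, then there is an $\cH_k$-indiscernible $(c_g)_{g\in\cH_k}$, with $c_g\in\M^{x_i}$ for $g\in P_i$, such that for all $(g_1,\ldots,g_{k+1})\in P_1\times\cdots\times P_{k+1}$,
\begin{equation}\label{eq:R}
\M\models\varphi(c_{g_1},\ldots,c_{g_{k+1}})\miff R(g_1,\ldots,g_{k+1}).
\end{equation}
\end{proposition}

\begin{proof}
Fix a finite substructure $B$ of $\cH_k$, structures $A_1,\ldots,A_m\in\bH_k$, and for each $j$ a formula $\psi_j$ in variables $(y_v)_{v\in A_j}$, where $y_v$ is a copy of $x_i$ for $v\in P_i$. By compactness, it is enough to find $(c_g)_{g\in B}$ satisfying \eqref{eq:R} on $B$ such that, for each $j$, the truth value of $\psi_j((c_{e(v)})_{v\in A_j})$ is the same for all embeddings $e\colon A_j\to B$. Let $N$ be given by Remark \ref{rem:GR} for $K=F(B)$, $L_j=F(A_j)$, and two colors.

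Take $a_f$ and $b^t_i$ as in Definition \ref{def:FOP}, and label the sets $X\seq N$ by distinct natural numbers $\#X$. For each $X_1\seq N$, choose $f_{X_1}\colon\omega^{k-1}\to\omega$ with
\[
f_{X_1}(\#X_2,\ldots,\#X_k)=N-\min(X_1\cap\cdots\cap X_k)\qquad\text{for all }X_2,\ldots,X_k\seq N.
\]
Set $d^1_X=a_{f_X}$, $d^i_X=b^{i-1}_{\#X}$ for $2\leq i\leq k$, and $d^{k+1}_X=b^k_{N-\min X}$. Then
\begin{equation}\label{eq:min}
\M\models\varphi(d^1_{X_1},\ldots,d^{k+1}_{X_{k+1}})\miff\min(X_1\cap\cdots\cap X_k)\leq\min X_{k+1}.
\end{equation}

For $A\in\bH_k$, $q\in\RS(N,F(A))$, and $v\in P_i(A)$, write $c^q_v=d^i_{X^q_v}$. Color each $q\in\RS(N,F(A_j))$ by the truth value of $\psi_j((c^q_v)_{v\in A_j})$. Let $p\in\RS(N,F(B))$ be as in Remark \ref{rem:GR} for these colorings, and put $c_g=c^p_g$ for $g\in B$.

By \eqref{eq:min} and Lemma \ref{lem:code}$(a)$, $\varphi(c_{g_1},\ldots,c_{g_{k+1}})$ holds exactly when $\{g_1,\ldots,g_k\}<_*\{g_{k+1}\}$, which is \eqref{eq:R}. By Lemma \ref{lem:code}$(b)$, an embedding $e\colon A_j\to B$ satisfies $c_{e(v)}=c^{e^*\circ p}_v$ for all $v\in A_j$. So the truth value of $\psi_j((c_{e(v)})_{v\in A_j})$ is the color of $e^*\circ p$, which does not depend on $e$.
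\end{proof}

\begin{corollary}\label{cor:I}
If $T$ has $\FOP_k$, then some $\cH_k$-indiscernible is not $\cL'_k$-indiscernible.
\end{corollary}

\begin{proof}
A structure with one point in each $P_i$ has two cells, which can be ordered either way. The two resulting members of $\bH_k$ have the same $\cL'_k$-reduct, and $R$ holds in only one of them. Both embed in $\cH_k$, so no family satisfying \eqref{eq:R} is $\cL'_k$-indiscernible.
\end{proof}

\section{Collapsing indiscernibles, Part II: producing $\FOP_k$}\label{sec:II}

We now go in the other direction, and obtain $\FOP_k$ from any failure of collapse.

\begin{proposition}\label{prop:II}
If some $\cH_k$-indiscernible $(c_g)_{g\in\cH_k}$ is not $\cL''_k$-indiscernible, then $T$ has $\FOP_k$.
\end{proposition}

\begin{proof}
For $A\in\bH_k$, let $\tau_A$ be the type of $(c_{e(v)})_{v\in A}$, in variables $(y_v)_{v\in A}$, where $e\colon A\to\cH_k$ is any embedding.\medskip

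\noindent\emph{Step 1: An adjacent transposition.} By assumption, some finite $\cL''_k$-structure $V$ carries admissible orders $\prec_0$ and $\prec_1$ with $\tau_{(V,\prec_0)}\neq\tau_{(V,\prec_1)}$. Choose them to disagree on as few pairs as possible. As they are distinct, they disagree on some pair of cells $\alpha,\beta$ that are adjacent in $\prec_0$. These cells are not both in $P_{k+1}$, so we may assume $\alpha\in Q$. Swapping $\alpha$ and $\beta$ in $\prec_0$ gives an admissible order closer to $\prec_1$, and by minimality its type is $\tau_{(V,\prec_1)}$.

We thus have expansions $A^+,A^-\in\bH_k$ of $V$ with different types, whose orders differ only on the adjacent pair $\alpha,\beta$. Name them so that $\beta<_*\alpha$ in $A^+$, and fix a formula $\theta\in\tau_{A^+}\setminus\tau_{A^-}$. Write $\alpha=\{u_1,\ldots,u_k\}$ with $u_i\in P_i$. One cell cannot contain another, so we may pick $z\in\beta\setminus\alpha$.\medskip

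\noindent\emph{Step 2: The blow-up.} Let $I_{u_1}$ be the set of functions $\omega^{k-1}\to\omega$, with any linear order. Let $I_v=\omega$ for $v\in\{u_2,\ldots,u_k,z\}$, and $I_v=\{0\}$ for the remaining $v\in V$. Put
\[
B=\{(v,i):v\in V,\ i\in I_v\}.
\]
Order $B$ lexicographically, and place $(v,i)$ in the same part as $v$. The projection $\pi\colon B\to V$ sends cells to cells. Define the \emph{height} of a cell $\gamma$ of $B$ by
\[
h(\gamma)=\begin{cases}
f(i_1,\ldots,i_{k-1})+\frac12 & \text{if }\gamma=\{(u_1,f),(u_2,i_1),\ldots,(u_k,i_{k-1})\},\\
j & \text{if }\pi(\gamma)=\beta\text{ and }(z,j)\in\gamma,\\
0 & \text{if }\pi(\gamma)\notin\{\alpha,\beta\}.
\end{cases}
\]
Number the cells of $V$ in the order of $A^+$, giving the adjacent cells $\alpha$ and $\beta$ the same number. Order the cells $\gamma$ of $B$ first by the number of $\pi(\gamma)$ and then by $h(\gamma)$, breaking any remaining ties arbitrarily.

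This order is admissible. Two points of $P_{k+1}(B)$ with different projections are ordered as their projections are, since $\alpha\notin P_{k+1}$. Two distinct points of $P_{k+1}(B)$ with the same projection must lie over $z$. In that case $\beta=\{z\}$, and $h$ orders them correctly. So $B\models T_k$.

Each finite substructure of $B$ embeds in $\cH_k$. By compactness, there are tuples $(d_w)_{w\in B}$ in $\M$ such that $(d_{\sigma(v)})_{v\in A}$ realizes $\tau_A$ for every $A\in\bH_k$ and every embedding $\sigma\colon A\to B$.\medskip

\noindent\emph{Step 3: Reading off $\FOP_k$.} Given $f\colon\omega^{k-1}\to\omega$ and $i_1,\ldots,i_k<\omega$, define $\sigma\colon V\to B$ by
\[
\sigma(u_1)=(u_1,f),\qquad\sigma(u_{t+1})=(u_{t+1},i_t)\ \text{ for }1\leq t<k,\qquad\sigma(z)=(z,i_k),
\]
and $\sigma(v)=(v,0)$ otherwise. This is an $\cL''_k$-embedding with $\pi\circ\sigma=\mathrm{id}$. Hence it preserves the order, common to $A^+$ and $A^-$, of every pair of cells other than $\alpha,\beta$. The cells $\sigma(\beta)$ and $\sigma(\alpha)$ have heights $i_k$ and $f(i_1,\ldots,i_{k-1})+\frac12$. So $\sigma$ is an embedding of $A^+$ if $i_k\leq f(i_1,\ldots,i_{k-1})$, and of $A^-$ if not. That is,
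\[
\M\models\theta\big((d_{\sigma(v)})_{v\in V}\big)\miff i_k\leq f(i_1,\ldots,i_{k-1}).
\]
Here $d_{\sigma(u_1)}$ depends only on $f$, each $d_{\sigma(u_{t+1})}$ depends only on $i_t$, and $(d_{\sigma(v)})_{v\notin\alpha}$ depends only on $i_k$. Therefore $\theta$ has $\FOP_k$, with its variables partitioned as $y_{u_1},\ldots,y_{u_k},(y_v)_{v\notin\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:II} gives $(i)\Rightarrow(iii)$, the inclusion $\cL''_k\seq\cL'_k$ gives $(iii)\Rightarrow(ii)$, and Corollary \ref{cor:I} gives $(ii)\Rightarrow(i)$.
\end{proof}

\section{Application: $\bH_k$ is a Ramsey class}\label{sec:ramsey}

We close by noting that Lemma \ref{lem:code} also recovers the main result of \cite[Section 6]{ACT}.

\begin{corollary}
For all $A,B\in\bH_k$ and $r\geq1$, there is $C\in\bH_k$ such that, for every $r$-coloring of the embeddings $A\to C$, some embedding $\iota\colon B\to C$ gives the same color to all $\iota\circ e$, where $e$ ranges over the embeddings $A\to B$.
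\end{corollary}

\begin{proof}
Suppose first that $k\geq2$. Take $N$ from Fact \ref{fact:GR} for $K=F(B)$, $L=F(A)$, and $r$. Let $P_i(C)=\{(i,X):X\seq N\}$. Order the cells of $C$ by the least element of the intersection of their second coordinates, breaking ties arbitrarily, and let this determine $<$ on $P_{k+1}(C)$. For $i\leq k$, order $P_i(C)$ by $\min X$, again breaking ties arbitrarily.

For $D\in\bH_k$ and $p\in\RS(N,F(D))$, define $\iota_p\colon D\to C$ by $\iota_p(v)=(i,X^p_v)$ for $v\in P_i(D)$. Since $k\geq2$, singletons from $P_1\cup\cdots\cup P_k$ are small faces, and so are ordered by $<$. Lemma \ref{lem:code}$(a)$ thus shows that $\iota_p$ is an embedding. Given a coloring of the embeddings $A\to C$, color $q\in\RS(N,F(A))$ by the color of $\iota_q$, and let $p\in\RS(N,F(B))$ be as in Fact \ref{fact:GR}. By Lemma \ref{lem:code}$(b)$ we have $\iota_p\circ e=\iota_{e^*\circ p}$, so $\iota=\iota_p$ works.

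Now suppose $k=1$. Adding a new first part with a single point turns $A,B$ into $\hat A,\hat B\in\bH_2$. Let $\hat C\in\bH_2$ work for $\hat A$, $\hat B$, and $r$. Each $u\in P_1(\hat C)$ determines a structure $C_u\in\bH_1$ on $P_2(\hat C)\cup P_3(\hat C)$, in which the cell $\{v\}$ takes the place of $\{u,v\}$. An embedding $\hat A\to\hat C$ is the same as a point $u$ together with an embedding $A\to C_u$, and likewise for $B$. So any $C\in\bH_1$ in which all the $C_u$ embed is as required.
\end{proof}

\end{document}
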